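\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand\ex{\mathbb E}
\newcommand\pr{\mathbb P}
\newcommand\dk{d_{\mathrm K}}
\newcommand\Th{\widehat T}
\newcommand\Gh{\widehat G}
\newcommand\yh{\widehat y}
\newcommand\zh{\widehat z}
\newcommand\ph{\widehat p}
\newcommand\mh{\widehat m}
\newcommand\pul{\underline p}
\newcommand\pv{\mathsf p}
\newcommand\Cc{\mathcal C}
\newcommand\eps{\varepsilon}
\newcommand\jb{\mathbf j}
\DeclareMathOperator\var{var}
\DeclareMathOperator\Mis{Mis}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\Mult{Mult}
\DeclareMathOperator\Poi{Poi}
\DeclareMathOperator*\avg{avg}

\title{Sharp and exact null distributions for testing\\ degree-corrected block models}
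\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The adjusted chi-square statistic of Zhang and Amini measures the fit of a degree-corrected stochastic block model (DCSBM). It is known to be approximately normal under the null for Poisson edges, average degree $\nu\gtrsim\log n$ and nearly exact label estimates, with error of order $\sqrt{\log\nu/\nu}$. We reduce this error to $1/\nu+1/\sqrt n$, which is sharp in $\nu$, drop the lower bound on the degree, and cover Bernoulli edges in the optimal range $\nu=o(\sqrt n)$. We also show that estimating the labels can destroy the normal limit when $\nu\le\log n$. We then remove all of these conditions by changing the statistic. The new test replaces label estimation by the pigeonhole principle. Its $p$-value is exactly uniform under every Bernoulli or Poisson DCSBM with at most $K$ communities, for every $n$ and all parameter values. Applied sequentially, it recovers the number of communities once the average degree exceeds a constant, and at every constant average degree for almost every connectivity matrix. It also attains the optimal detection rate against a family of local alternatives.
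\end{abstract}

\section{Introduction}

The degree-corrected stochastic block model (DCSBM)~\cite{KN11} is a standard model for networks with communities and uneven degrees. Testing its fit is difficult because every node carries two nuisance parameters, a connection propensity and a community label.

Zhang and Amini~\cite{ZA23} eliminate the propensities by conditioning on the degrees, and they estimate the labels. Their subsampled network adjusted chi-square statistic, SNAC(+), is denoted here by $\Th_n$. Their main theorem concerns a balanced Poisson DCSBM with average degree of order $\nu_n$. For $\log n\lesssim\nu_n\lesssim\sqrt n$ it gives
\begin{equation}\label{eq:ZA}
\dk(\Th_n,Z)\lesssim\sqrt{\frac{\log\nu_n}{\nu_n}}+\nu_n\sqrt n\,\alpha_n+\pr\big(\Mis(\zh,z)>\alpha_n\big).
\end{equation}
Here $\dk$ is the Kolmogorov distance, $Z\sim N(0,1)$, and $\Mis(\zh,z)$ is the fraction of misclassified nodes, minimized over relabelings. Section~4 of~\cite{ZA23} leaves two questions open: whether $\nu_n\gtrsim\log n$ is needed, and whether the result holds for Bernoulli edges. We answer both. We then construct a test whose null distribution is known with no condition at all.

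\subsection{Our contributions}

For the statistic of~\cite{ZA23}, we replace the first term of~\eqref{eq:ZA} by $1/\nu_n+1/\sqrt n$, with no lower bound on $\nu_n$ or on the community sizes (Theorems~\ref{thm:mult} and~\ref{thm:snac}). Bernoulli edges add a term $\nu_n/\sqrt n$. Proposition~\ref{prop:sharp} shows that the order $1/\nu_n$ and the range $\nu_n=o(\sqrt n)$ are best possible. It also shows that $\Th_n$ can diverge under the null when $\nu_n\le\log n$, even with consistent label estimates. So this statistic cannot be calibrated by $N(0,1)$ over the whole model.

Our main result, Theorem~\ref{thm:exact}, does cover the whole model. We keep the subsampling and the column labels of SNAC(+), but compare rows with each other instead of with estimated cluster means. Among any $K+1$ nodes, two belong to the same community. We build a contrast between two rows that is exactly symmetric in distribution for such a pair, whatever their propensities. The product of independent contrasts over all pairs is then symmetric, and we never need to know which pair is responsible. The resulting $p$-value $\pv$ satisfies
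\[
\dk\big(\Phi^{-1}(1-\pv),Z\big)=0
\]
under every DCSBM with at most $K$ communities, where $\Phi$ is the distribution function of $Z$.

We bound the power of this test against general mean matrices (Theorem~\ref{thm:power}). We deduce consistent model selection at bounded degree (Theorem~\ref{thm:select}) and an optimal local detection rate (Theorem~\ref{thm:local}).

\subsection{Related work}

The tests of~\cite{BS16,Lei16,Hu21} are calibrated for dense networks, and those of~\cite{HYF23,Wu26} for polynomially growing degrees. Jin et al.~\cite{JKLW23,JKTW25} obtain normal limits for signed cycle counts under severe degree heterogeneity. Their DCSBM theorems assume growing degrees and go through exact label recovery. Wu et al.~\cite{WLFT25} allow a growing $K$ and slowly growing degrees, and obtain a Gumbel limit when the labels are given or consistently estimated. Consistent estimation is not possible at bounded degree.

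There are two earlier finite-sample approaches. The conditional tests of Karwa et al.~\cite{Kar24} are exact when the labels are known. Yanchenko, Williams and Martin~\cite{YWM26} apply universal inference to networks. That method bounds the type~I error, and in general it requires the maximum of the null likelihood or an upper bound on it. We know of no earlier test with an exact null distribution for a DCSBM with $K\ge2$ and unknown labels.

Several ingredients are borrowed. Normal limits for chi-square statistics in sparse tables are classical~\cite{Mor75,Zel87}. Products of squared differences over $K+1$ draws underlie Lindsay's moment criterion for a mixture to have at most $K$ atoms~\cite{Lin89}. Sturma, Drton and Leung~\cite{SDL24} use unbiased estimates of polynomial constraints to obtain asymptotic validity at singular points. Our contrast is a relative of von Neumann's way of extracting fair bits from a biased coin~\cite{vN51}, and the calibration by sign symmetry is as in Efron~\cite{Efr69}.

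\medskip
Section~\ref{sec:ac} treats the multinomial problem and Section~\ref{sec:tests} defines the two network tests. Section~\ref{sec:null} gives their null distributions and Section~\ref{sec:cons} studies power. The proofs are in the appendices.

\section{Adjusted chi-square test}\label{sec:ac}

Let $X_1,\dots,X_N$ be count vectors of length $L\ge2$ with nonrandom totals $d_i\ge1$. For $G\subseteq[N]$ put
\[
d_G=\sum_{i\in G}d_i,\qquad \ph_G=\frac1{d_G}\sum_{i\in G}X_i,\qquad
Y(G)=\sum_{i\in G}\sum_{\ell=1}^L\frac{(X_{i\ell}-d_i\ph_{G\ell})^2}{d_i\ph_{G\ell}}.
\]
Throughout, $0/0=0$. Given disjoint groups $\Gh_1,\dots,\Gh_K$ of total size $\mh$, which may depend on the data, the adjusted chi-square statistic of~\cite{ZA23} is
\begin{equation}\label{eq:AC}
\Th=\frac{\sum_kY(\Gh_k)-\mh(L-1)}{\sqrt{2\mh(L-1)}}.
\end{equation}
Under the null there are nonrandom disjoint groups $G_1,\dots,G_K$, of total size $m\ge1$, such that $X_i\sim\Mult(d_i,p_{k*})$ independently for $i\in G_k$, $k\in[K]$. Let $h$ be the harmonic mean of the $d_i$ over $\bigcup_kG_k$. We measure the error in the groups by $\vol=\sum_kd_{G_k\triangle\Gh_k}$.

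\begin{thm}\label{thm:mult}
Suppose that $p_{k\ell}\ge\pul>0$ for all $k,\ell$. There is a constant $C=C(K,\pul)$ such that, under the null, for every $\beta\ge0$,
\[
\dk(\Th,Z)\le C\Big(\frac1{\sqrt m}+\frac1h+\beta\Big)+\pr\big(\vol>\beta\sqrt m\big).
\]
\end{thm}

Theorem~1 of~\cite{ZA23} has the rate $m^{-1/2}+h^{-1}$ only when the $p_{k*}$ are known. Estimating them costs a further $\sqrt{\log h/h}$ there, when the $d_i$ are comparable. Theorem~\ref{thm:mult} shows that there is no such cost. It also needs no balance among the group sizes or the $d_i$.

\section{Network tests}\label{sec:tests}

Let $A$ be a symmetric $n\times n$ matrix with zero diagonal. The entries $A_{ij}$, $i<j$, are independent with means $P_{ij}$, and are either all Bernoulli or all Poisson. In a DCSBM with at most $K$ communities,
\begin{equation}\label{eq:dcsbm}
P_{ij}=\theta_i\theta_jB_{z_iz_j},\qquad z\in[K]^n,\quad\theta_i\ge0,\quad B_{k\ell}\ge0.
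\end{equation}
Write $\Cc_k=\{i:z_i=k\}$. Both tests split the nodes into columns $S_1$ and rows $S_2$. Unless stated otherwise, this is done by independent fair coins. Both use column labels $\yh\in[L]^{S_1}$, $L\ge2$, computed from $A_{S_1S_1}$. For $i\in S_2$ define
\[
X_{i\ell}=\sum_{j\in S_1:\,\yh_j=\ell}A_{ij},\qquad d_i=\sum_\ell X_{i\ell},\qquad
\mu_{i\ell}=\sum_{j\in S_1:\,\yh_j=\ell}P_{ij},\qquad \rho_{i\ell}=\frac{\mu_{i\ell}}{\sum_{\ell'}\mu_{i\ell'}}.
\]
Under~\eqref{eq:dcsbm}, the \emph{profile} $\rho_{i*}$ depends on $i$ only through $z_i$.

\subsection{Subsampled version}

SNAC(+) also uses row labels $\zh\in[K]^n$, which may depend on all of $A$, and a filtering level $\sigma\in[0,1)$. From the class $\{i\in S_2:\zh_i=k,\ d_i\ge1\}$, keep the fraction $1-\sigma$ with the largest $d_i$, and call this set $\Gh_k$. We round up and break ties by node index. Then $\Th_n$ is the statistic~\eqref{eq:AC}. The choices $L=K$ and $L=K+1$ give SNAC and SNAC+.

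\subsection{Pigeonhole version}

Let $e=\{a,b\}$ be two rows, with $a<b$, and let $J$ be an ordered set of columns. Call a column $j$ \emph{active} if $A_{aj}+A_{bj}>0$. The \emph{probe} $u_e(J)\in\{0,1\}^2$ is zero if $J$ has no active column. Otherwise, let $j$ be the first active column in $J$.
\begin{itemize}
\item For Bernoulli edges, $u_e(J)=(A_{aj},A_{bj})$.
\item For Poisson edges, $u_e(J)=(1,0)$ with probability $A_{aj}/(A_{aj}+A_{bj})$, and $u_e(J)=(0,1)$ otherwise, using a fresh coin.
\end{itemize}
If $z_a=z_b$, the mean of every probe turns out to be a multiple of $(\theta_a,\theta_b)$. The determinant of two independent probes then has mean zero. It takes only the values $-1,0,1$, so it is symmetric. Algorithm~\ref{alg} combines such determinants.

\begin{algorithm}[ht]
\caption{Pigeonhole test}\label{alg}
\begin{algorithmic}[1]
\Require $A$, $K$, the split $(S_1,S_2)$, column labels $\yh\in[L]^{S_1}$, an integer $M\ge1$.
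\State Draw $R=\lfloor|S_2|/(K+1)\rfloor$ disjoint subsets of $S_2$ of size $K+1$, uniformly at random. Call them \emph{tuples}. Perform Steps 2--5 independently for each tuple $t$.
\State For each pair $e\subseteq t$, draw distinct labels $(\ell_e,\ell_e')$ uniformly from $[L]$.
\State Give each column an independent uniform \emph{slot} $(e,s,r)$, where $e\subseteq t$ is a pair, $s\in\{1,2\}$ and $r\in[M]$. Order the columns uniformly at random.
\State Let $J$ and $J'$ be the sets of columns in slot $(e,s,r)$ with labels $\ell_e$ and $\ell_e'$, respectively. Put $\xi_{e,s,r}=\det[u_e(J),u_e(J')]$.
\State Put $D_t=\prod_{e\subseteq t}\big(\sum_{r=1}^M\xi_{e,1,r}\big)\big(\sum_{r=1}^M\xi_{e,2,r}\big)$.
\State Return $T_n^\circ=\sum_tD_t/(\sum_tD_t^2)^{1/2}$ and the $p$-value~\eqref{eq:pval}.
\end{algorithmic}
\end{algorithm}

Each pair contributes two factors, so that under an alternative the mean of $D_t$ is close to a product of squares. Let $\pr_\omega$ denote probability over independent fair signs $\omega_t$, and let $U$ be an independent uniform variable on $(0,1)$. The $p$-value is
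\begin{equation}\label{eq:pval}
\pv=\pr_\omega\Big(\sum_t\omega_t|D_t|>\sum_tD_t\Big)+U\,\pr_\omega\Big(\sum_t\omega_t|D_t|=\sum_tD_t\Big).
\end{equation}
By Hoeffding's inequality,
\begin{equation}\label{eq:hoef}
\pv\le e^{-(T_n^\circ)^2/2}\qquad\text{whenever }T_n^\circ>0.
\end{equation}
Slots and ranks are needed only for the columns adjacent to a tuple. For fixed $K$ and given $\yh$, the cost of computing $T_n^\circ$ is therefore linear in the number of nodes and edges. In practice one can replace~\eqref{eq:pval} by the usual Monte Carlo sign-flip $p$-value, or use~\eqref{eq:hoef} with no resampling.

\section{Null distribution}\label{sec:null}

\subsection{Subsampled version}

For SNAC(+) we assume that, for a constant $\tau\in(0,1]$,
\begin{equation}\label{eq:bal}
\tau\nu_n/n\le P_{ij}\le\nu_n/n\qquad\text{for all }i\ne j.
\end{equation}
This follows from the assumptions of~\cite{ZA23} on $\theta$ and $B$.

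\begin{thm}\label{thm:snac}
Let $A$ follow~\eqref{eq:dcsbm} and~\eqref{eq:bal}, and let every class of $\yh$ have at least $\tau|S_1|$ members. Put $\iota=1$ for Bernoulli edges and $\iota=0$ for Poisson edges. There is a constant $C=C(K,L,\tau,\sigma)$ such that, for all $n$, $\nu_n>0$ and $\alpha_n\ge0$,
\[
\dk(\Th_n,Z)\le C\Big(\frac1{\sqrt n}+\frac1{\nu_n}+\iota\frac{\nu_n}{\sqrt n}+(\nu_n+\log n)\sqrt n\,\alpha_n\Big)+\pr\big(\Mis(\zh,z)>\alpha_n\big).
\]
The same holds for any fixed split with $|S_1|,|S_2|\ge n/3$.
\end{thm}

In particular, if $K=1$ or the labels are known, $\nu_n$ may grow arbitrarily slowly. The next result describes the limits of the statistic.

\begin{prop}\label{prop:sharp}
Let $4\mid n$, $L=2$ and $\sigma=0$. Fix a split into equal halves, and a labeling $\yh$ with two equal classes.
\begin{enumerate}[(a)]
\item Take Poisson edges, $K=1$ and $P_{ij}=\nu/n$ with $\nu\ge1$ fixed. Then $\Th_n$ converges in law to $N(0,1-\ex[d^{-1}\mid d\ge1])$, where $d\sim\Poi(\nu/2)$. Hence $\lim_n\dk(\Th_n,Z)\ge c/\nu$ for a universal $c>0$.
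\item Take Bernoulli edges, $K=1$ and $P_{ij}=\nu_n/n$ with $\nu_n\to\infty$. Then $\Th_n$ converges in law to $N(0,1)$ if and only if $\nu_n=o(\sqrt n)$.
\item Take Poisson edges and $K=2$, with each community occupying half of $S_1$ and half of $S_2$, and $\yh=z_{S_1}$. Let $P_{ij}$ be $\nu_n/n$ within communities and $\nu_n/(3n)$ between them. For $i\in S_2$, let $\zh_i=\arg\max_\ell X_{i\ell}$, with ties broken by fair coins. If $\nu_n\to\infty$ and $\nu_n\le\log n$, then $\Th_n\to-\infty$ in probability.
\end{enumerate}
\end{prop}

The rule in part~(c) is the likelihood rule for row $i$ given the true column labels, and its error rate tends to zero. Thus the real obstacle below degree $\log n$ is label estimation. Concentration of the degrees is not needed.

\subsection{Pigeonhole version}

\begin{thm}[Exact null distribution]\label{thm:exact}
Let $A$ be a Bernoulli or Poisson DCSBM with at most $K$ communities, with arbitrary $n$, $K$, $\theta$, $B$ and $z$. Let the split be independent of $A$, and let $\yh$ and $M$ be chosen without using $A_{S_2S_1}$. Then, given $(|D_t|)_t$, the signs of the nonzero $D_t$ are independent and fair. Consequently,
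\[
\pv\sim\mathrm{Unif}(0,1),\qquad \Phi^{-1}(1-\pv)\sim N(0,1),\qquad \pr(T_n^\circ\ge x)\le e^{-x^2/2}\quad(x>0).
\]
\end{thm}

The theorem allows bounded degrees, dense networks, hubs, tiny or undetectable communities, and $K$ growing with $n$. A poor choice of $\yh$ or $M$ can reduce the power, but it cannot change the level.

\section{Consistency}\label{sec:cons}

In this section the edges are Bernoulli, $K$ and $L$ are fixed, and the test rejects when $\pv\le\alpha$.

\subsection{Consistency against general alternatives}

Let $P$ be any mean matrix satisfying~\eqref{eq:bal}. For $e=\{a,b\}\subseteq S_2$ put
\[
Q_e(j,j')=P_{aj}P_{bj'}-P_{aj'}P_{bj},\quad
\delta_e=\|\rho_{a*}-\rho_{b*}\|_2,\quad
\bar\delta_e=\frac{n^2}{\nu_n^2}\max_{j,j'\in S_1}|Q_e(j,j')|\le1.
\]
Thus $\delta_e$ and $\bar\delta_e$ measure how far the two rows are from being proportional, after and before column aggregation. Averaging over all subsets $t\subseteq S_2$ of size $K+1$, define
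\[
\Omega=\avg_t\prod_{e\subseteq t}\delta_e^2,\qquad
\bar\Omega=\avg_t\prod_{e\subseteq t}\bar\delta_e^{\,2},\qquad
\Gamma=\avg_t\prod_{e\subseteq t}\big(\bar\delta_e^{\,2}+\nu_n^{-1}\big)^2.
\]

\begin{thm}\label{thm:power}
Assume~\eqref{eq:bal}. Condition on the split, $\yh$ and $M$, chosen as in Theorem~\ref{thm:exact}, and suppose that $|S_1|,|S_2|\ge n/3$ and $\tau\le M/\nu_n\le1/\tau$. There is a constant $C=C(K,L,\tau)$ such that, if $\Omega>C\bar\Omega/n$, then
\[
\pr(T_n^\circ\le x)\le C(1+x^2)\frac{\Gamma}{n\Omega^2}\qquad\text{for all }x>0.
\]
\end{thm}

Since $\nu_n\ge\tau M\ge\tau$, both $\bar\Omega$ and $\Gamma$ are bounded. So the test is consistent whenever $\sqrt n\,\Omega\to\infty$. This holds if there are $K+1$ sets of rows, each of size proportional to $n$, whose profiles are at mutual distance bounded away from zero. No block structure is required, so latent-variable alternatives are included.

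\subsection{Consistency against underfitted DCSBM}

Fix a symmetric matrix $B^0\in(0,1]^{K_0\times K_0}$, and let
\begin{equation}\label{eq:alt}
P_{ij}=\frac{\nu_n}n\theta_i\theta_jB^0_{z_iz_j},\qquad\theta_i\in[\tau,1],\qquad|\Cc_k|\ge\tau n\quad(k\in[K_0]).
\end{equation}
Take $M\asymp\nu_n$. Test $K=1,2,\dots$ in turn, and let $\widehat K$ be the first value that is not rejected. We consider two choices of $\yh$.

For \emph{spectral labels}, delete from $A_{S_1S_1}$ all edges at nodes of degree above $4\nu_n$. (Any larger threshold of the same order also works.) Take a best rank-$L$ approximation and scale its nonzero rows to unit length. Cluster the rows by a constant-factor approximation to $L$-means.

For \emph{isolation labels}, take $L=2$. Put $\yh_j=1$ if $j$ is isolated in $A_{S_1S_1}$, and $\yh_j=2$ otherwise.

\begin{thm}\label{thm:select}
Assume~\eqref{eq:alt}. Let the level $\alpha$ be fixed, or depend on $n$ with $\log(1/\alpha)=o(n)$. Then $\pr(\widehat K=K_0)=1-\alpha-o(1)$ in each of the following cases.
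\begin{enumerate}[(a)]
\item No two rows of $B^0$ are proportional, spectral labels with $L\ge K_0$ are used, and $\nu_0\le\nu_n\le n$, for a constant $\nu_0=\nu_0(B^0,L,\tau)$.
\item $\nu_n=\nu$ is any positive constant, the empirical law of $(z_i,\theta_i)$ converges, isolation labels are used, and $B^0$ lies outside a Lebesgue null set that depends only on $\nu$ and the limit law.
\end{enumerate}
\end{thm}

Neither the constant in~(a) nor the null set in~(b) can be dropped. Indeed, the symmetric two-block model with small degree and the Erd\H os--R\'enyi model are mutually contiguous~\cite{MNS15}.

\subsection{Local alternatives}

Let $\pr_0$ be the model~\eqref{eq:alt} with $K_0=K\ge2$ and no two rows of $B^0$ proportional. Draw independent fair signs $\omega_i$, $i\in\Cc_1$, and multiply $P_{ij}=P_{ji}$ by $1+\delta\omega_i$ for $i\in\Cc_1$, $j\in\Cc_2$. This splits $\Cc_1$ in two. Let $\pr_\delta$ be the resulting law of $A$.

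\begin{thm}\label{thm:local}
Use spectral labels with $L\ge K$, $M\asymp\nu_n$ and a fixed level. There are constants $\nu_0,\delta_0>0$ such that the following holds for $\nu_0\le\nu_n\le n/2$ and $0<\delta=\delta_n\le\delta_0$.
\begin{enumerate}[(a)]
\item If $\sqrt n\,\nu_n\delta^2\to\infty$, the power of the pigeonhole test under $\pr_\delta$ tends to one.
\item If $\sqrt n\,\nu_n\delta^2\to0$, the total variation distance between $\pr_0$ and $\pr_\delta$ tends to zero.
\end{enumerate}
\end{thm}

For this family, no test improves on the rate $\delta\asymp n^{-1/4}\nu_n^{-1/2}$, even one that knows all the null parameters.

\subsection{Comparison with the existing literature}

The consistency theorems of~\cite{ZA23} require $\nu_n\gtrsim\log n$, whereas Theorem~\ref{thm:select} applies at bounded degree. Part~(a) allows a singular $B^0$, for which methods that target the rank of $\ex A$ do not return $K_0$. Part~(b) holds even when the network has no giant component.

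Our results have some limitations. The constants in Theorems~\ref{thm:mult} and~\ref{thm:snac} are not explicit, unlike those of~\cite{ZA23}, and we do not treat the statistics without subsampling. The pigeonhole test is randomized. The constants in its power bounds deteriorate quickly with $K$, since $D_t$ has $K(K+1)$ factors, and we make no claim about its power at moderate $n$. Finally, we do not determine the smallest admissible $\nu_0$ for matrices in the exceptional set of Theorem~\ref{thm:select}(b).

\begin{thebibliography}{JKTW25}\small
\bibitem[BS16]{BS16} P. J. Bickel and P. Sarkar. Hypothesis testing for automated community detection in networks. \emph{J. R. Stat. Soc. B} 78 (2016).
\bibitem[CS07]{CS07} L. H. Y. Chen and Q.-M. Shao. Normal approximation for nonlinear statistics using a concentration inequality approach. \emph{Bernoulli} 13 (2007).
\bibitem[Efr69]{Efr69} B. Efron. Student's $t$-test under symmetry conditions. \emph{J. Amer. Statist. Assoc.} 64 (1969).
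\bibitem[HYF23]{HYF23} X. Han, Q. Yang and Y. Fan. Universal rank inference via residual subsampling with application to large networks. \emph{Ann. Statist.} 51 (2023).
\bibitem[Hoe63]{Hoe63} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58 (1963).
\bibitem[Hu+21]{Hu21} J. Hu, J. Zhang, H. Qin, T. Yan and J. Zhu. Using maximum entry-wise deviation to test the goodness of fit for stochastic block models. \emph{J. Amer. Statist. Assoc.} 116 (2021).
\bibitem[JKLW23]{JKLW23} J. Jin, Z. T. Ke, S. Luo and M. Wang. Optimal estimation of the number of network communities. \emph{J. Amer. Statist. Assoc.} 118 (2023).
\bibitem[JKTW25]{JKTW25} J. Jin, Z. T. Ke, J. Tang and J. Wang. Network goodness-of-fit for the block-model family. arXiv:2502.08609.
\bibitem[KN11]{KN11} B. Karrer and M. E. J. Newman. Stochastic blockmodels and community structure in networks. \emph{Phys. Rev. E} 83 (2011).
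\bibitem[Kar+24]{Kar24} V. Karwa et al. Monte Carlo goodness-of-fit tests for degree corrected and related stochastic blockmodels. \emph{J. R. Stat. Soc. B} 86 (2024).
\bibitem[KHJ05]{KHJ05} I. Kontoyiannis, P. Harremo\"es and O. Johnson. Entropy and the law of small numbers. \emph{IEEE Trans. Inform. Theory} 51 (2005).
\bibitem[LLV17]{LLV17} C. M. Le, E. Levina and R. Vershynin. Concentration and regularization of random graphs. \emph{Random Structures Algorithms} 51 (2017).
\bibitem[Lei16]{Lei16} J. Lei. A goodness-of-fit test for stochastic block models. \emph{Ann. Statist.} 44 (2016).
\bibitem[LR15]{LR15} J. Lei and A. Rinaldo. Consistency of spectral clustering in stochastic block models. \emph{Ann. Statist.} 43 (2015).
\bibitem[Lin89]{Lin89} B. G. Lindsay. Moment matrices: applications in mixtures. \emph{Ann. Statist.} 17 (1989).
\bibitem[Mor75]{Mor75} C. Morris. Central limit theorems for multinomial sums. \emph{Ann. Statist.} 3 (1975).
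\bibitem[MNS15]{MNS15} E. Mossel, J. Neeman and A. Sly. Reconstruction and estimation in the planted partition model. \emph{Probab. Theory Related Fields} 162 (2015).
\bibitem[Neu51]{vN51} J. von Neumann. Various techniques used in connection with random digits. \emph{Nat. Bur. Standards Appl. Math. Ser.} 12 (1951).
\bibitem[SDL24]{SDL24} N. Sturma, M. Drton and D. Leung. Testing many constraints in possibly irregular models using incomplete U-statistics. \emph{J. R. Stat. Soc. B} 86 (2024).
\bibitem[Wu+26]{Wu26} Y. Wu, X. Ding, J. Zhang, W. Lan and C.-L. Tsai. A spectral inference method for determining the number of communities in networks. arXiv:2603.04315.
\bibitem[WLFT25]{WLFT25} Y. Wu, W. Lan, L. Feng and C.-L. Tsai. A goodness-of-fit test for sparse networks. arXiv:2503.11990.
\bibitem[YWM26]{YWM26} E. Yanchenko, J. P. Williams and R. Martin. Universal inference for model selection on networks. arXiv:2606.30981.
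\bibitem[Zel87]{Zel87} D. Zelterman. Goodness-of-fit tests for large sparse multinomial distributions. \emph{J. Amer. Statist. Assoc.} 82 (1987).
\bibitem[ZA23]{ZA23} L. Zhang and A. A. Amini. Adjusted chi-square test for degree-corrected block models. \emph{Ann. Statist.} 51 (2023). arXiv:2012.15047.
\end{thebibliography}

\appendix

\section{Proofs of the main results}

We write $\nu=\nu_n$. The positive constants $c$ and $C$ may change from line to line, and depend only on the fixed parameters of the statement being proved. The lemmas are proved in Appendix~\ref{app:lemmas}.

\subsection{Proof of Theorem~\ref{thm:mult}}

The idea is to keep the first-order effect of estimating $p_{k*}$ inside the sum of independent terms. What remains is quadratic, and is handled by the following lemma.

\begin{lem}\label{lem:BE}
Let $(\zeta_i,v_i)$ be independent centered pairs of a scalar and a vector. Suppose that $\sum_i\ex\zeta_i^2=1$, and that $\sum_i\ex\|v_i\|^2$ and $\sum_i\ex\|v_i\|^4$ are at most $b$. Put $W=\sum_i\zeta_i$ and $V=\sum_iv_i$. Then, for all real $a$ and $\eps$,
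\[
\dk\big(W+a+\eps\|V\|^2,Z\big)\le6.1\sum_i\ex|\zeta_i|^3+|a|+C_b|\eps|.
\]
\end{lem}

Fix a nonempty group $G=G_k$, and write $p=p_{k*}$ and $\Delta=\ph_G-p$. For $i\in G$ put
\[
q_{i\ell}=\frac{(X_{i\ell}-d_ip_\ell)^2}{d_i},\qquad
\Lambda_i=\sum_\ell\frac{X_{i\ell}-d_ip_\ell}{p_\ell},\qquad
\eta_i=\sum_\ell\frac{q_{i\ell}}{p_\ell}-(L-1)-\frac{|G|}{d_G}\Lambda_i.
\]
Let $U_\ell=\sum_{i\in G}q_{i\ell}$, so that $\ex U_\ell=|G|p_\ell(1-p_\ell)$. Let $V^{(k)}\in\mathbb R^{2L}$ have coordinates $(U_\ell-\ex U_\ell)/\sqrt{|G|}$ and $\sqrt{d_G}\,\Delta_\ell$. For an empty group put $V^{(k)}=0$.

\begin{lem}\label{lem:expand}
For every outcome and every $G'\subseteq[N]$,
\[
\Big|Y(G')-|G|(L-1)-\sum_{i\in G}\eta_i\Big|\le C\big(\|V^{(k)}\|^2+d_{G\triangle G'}\big).
\]
\end{lem}

We may assume that $1/h+\beta$ is below a small constant, since otherwise the theorem is trivial.

\paragraph{Controlling the moments.}
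Represent $X_i$ by independent draws $y_1,\dots,y_{d_i}$ from $p$. Then
\[
\eta_i=\frac1{d_i}\sum_{s\ne s'}\Big(\frac{1\{y_s=y_{s'}\}}{p_{y_s}}-1\Big)+\Big(\frac1{d_i}-\frac{|G|}{d_G}\Big)\Lambda_i.
\]
The kernel in the first sum has variance $L-1$, and has mean zero given either argument. So the two terms are centered and uncorrelated, and the first has variance $2(L-1)(1-1/d_i)$. Also $\var\Lambda_i=d_i(\sum_\ell p_\ell^{-1}-L^2)$, and
\begin{equation}\label{eq:harm}
0\le\sum_{i\in G}d_i\Big(\frac1{d_i}-\frac{|G|}{d_G}\Big)^2=\sum_{i\in G}\frac1{d_i}-\frac{|G|^2}{d_G}.
\end{equation}
Summing over the groups, $s_m^2:=\sum_i\var\eta_i=2m(L-1)(1+O(1/h))$.

Binomial moments satisfy $\ex|X_{i\ell}-d_ip_\ell|^r\le C_rd_i^{r/2}$. Use $\sum_{i\in G}d_i^{3/2}\le d_G^{3/2}$, together with $|G|^2/d_G\le m/h$ from~\eqref{eq:harm}, to get
\[
\sum_{i\in G}\ex|\eta_i|^3\le C|G|+C\frac{|G|^3}{d_G^3}\sum_{i\in G}d_i^{3/2}\le C|G|+C(m/h)^{3/2}.
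\]
Hence $\zeta_i=\eta_i/s_m$ satisfy $\sum_i\ex|\zeta_i|^3\le C(m^{-1/2}+h^{-3/2})$. The vector $V=(V^{(1)},\dots,V^{(K)})$ is a sum of centered vectors $v_i$, each a function of $X_i$. For $i\in G$ and $r=1,2$ we have $\ex\|v_i\|^{2r}\le C(1/|G|+d_i/d_G)^r$. So Lemma~\ref{lem:BE} applies with $b=C$.

\paragraph{Conclusion.}
Let $\mathcal E=\{\vol\le\beta\sqrt m\}$, and note that $|\mh-m|\le\vol$. By Lemma~\ref{lem:expand}, on $\mathcal E$ we have $\Th=\widehat s\,T'$, where
\[
|\widehat s-1|\le\eps:=C(1/h+\beta)\le\tfrac12,\qquad W^-\le T'\le W^+,\qquad W^\pm=W\pm C\Big(\beta+\frac{\|V\|^2}{\sqrt m}\Big).
\]
Let $x^-\le x^+$ be the two numbers $x/(1\pm\eps)$. Then
\[
\pr(W^+\le x^-)-\pr(\mathcal E^c)\le\pr(\Th\le x)\le\pr(W^-\le x^+)+\pr(\mathcal E^c).
\]
Apply Lemma~\ref{lem:BE} to $W^\pm$, and use $\sup_x|\Phi(x^\pm)-\Phi(x)|\le C\eps$. \qed

\subsection{Proof of Theorem~\ref{thm:snac}}

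We may assume that $n$ is large, that $\nu\ge1$, and that $\nu\le\sqrt n$ in the Bernoulli case. Except with exponentially small probability, $|S_1|,|S_2|\ge n/3$. Condition on such a split and on $\yh$. All the bounds below are uniform in these, and $\rho_{i\ell}\ge\tau^2$.

Let $T^-$ and $T^+$ be the minimum and maximum of the statistic over all row labelings $z'$ with $\Mis(z',z)\le\alpha_n$. When $\Mis(\zh,z)\le\alpha_n$, we have $T^-\le\Th_n\le T^+$. It is therefore enough to bound $\dk(T^\pm,Z)$. Note that $T^\pm$ depend on the data only through $X=(X_{i\ell})$.

\paragraph{Poisson edges.}
The $d_i$ are independent Poisson variables with means in $[\tau\nu/3,\nu]$. With probability $1-O(1/n)$, at least $cn$ of them are positive and $\max_id_i\le C(\nu+\log n)$. Condition on such degrees. Then $X_{i*}\sim\Mult(d_i,\rho_{i*})$ independently. Let $G_k$ be the filtered groups formed from the true labels. They are now nonrandom, and $m\ge cn$.

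Adding a row to a class, or removing one, changes the retained part of that class by at most two rows. So, after relabeling, the groups defining $T^\pm$ have $\vol\le4\alpha_nn\max_id_i$. Theorem~\ref{thm:mult} thus applies with $\beta=C(\nu+\log n)\sqrt n\,\alpha_n$ and no exceptional event. Finally,
\[
\frac1h\le\frac Cn\sum_{i\in S_2}\frac1{1+d_i},\qquad \ex\frac1{1+d_i}\le\frac1{\ex d_i}\le\frac C\nu.
\]
Averaging over the degrees gives the claim.

\paragraph{Bernoulli edges.}
Theorem~1 of~\cite{KHJ05} states that a sum of independent Bernoulli$(p_j)$ variables, with mean $\lambda$, has Kullback--Leibler divergence at most $\lambda^{-1}\sum_jp_j^3/(1-p_j)$ from $\Poi(\lambda)$. For each $X_{i\ell}$ this is at most $2(\nu/n)^2$. The matrix $X$ has at most $nL$ entries, and they are independent. By Pinsker's inequality, its laws under the two models are within $\sqrt L\,\nu/\sqrt n$ in total variation. The same is then true of $T^\pm$. \qed

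\subsection{Proof of Proposition~\ref{prop:sharp}}

Put $t_i=X_{i1}-d_i/2$ and $\gamma_G=\sum_{i\in G}t_i/d_G$. For $L=2$,
\begin{equation}\label{eq:L2}
Y(G)=\frac{\sum_{i\in G}t_i^2/d_i-d_G\gamma_G^2}{1/4-\gamma_G^2}.
\end{equation}
In (a) and (b), $G=\{i:d_i\ge1\}$ and $m=|G|$. Given the degrees, the $t_i$ are independent and centered, with variances at most $d_i/4$. So $d_G\gamma_G^2=O_P(1)$ and $\sum_Gt_i^2/d_i=O_P(m)$. With $\chi_i=4t_i^2/d_i$, it follows that
\[
\Th_n=(2m)^{-1/2}\sum_{i\in G}(\chi_i-1)+o_P(1).
\]

(a) Given $d_i\ge1$, the variable $\chi_i$ has mean $1$ and variance $2(1-1/d_i)$. Apply the central limit theorem to the i.i.d.\ variables $(\chi_i-1)1\{d_i\ge1\}$. Jensen's inequality gives $\ex[d^{-1}\mid d\ge1]\ge c/\nu$.

(b) Sufficiency follows from Theorem~\ref{thm:snac}. For necessity, note that $X_{i1}$ is hypergeometric given $d_i$, so that $\ex[\chi_i\mid d_i]=1-(d_i-1)/(n/2-1)$. Expectations of convex functions of a hypergeometric variable are at most the binomial ones~\cite[Theorem~4]{Hoe63}, so $\ex[\chi_i^2\mid d_i]\le3$. Therefore
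\[
\Th_n=W_n-(1+o_P(1))\frac{\nu}{2\sqrt n}+o_P(1),\qquad\ex W_n=0,\quad\ex W_n^2\le\tfrac32.
\]
Suppose that $\Th_n$ converges in law to $N(0,1)$. Then $\nu/(2\sqrt n)$ is bounded. Along a subsequence on which it tends to $a$, the variable $W_n$ converges in law to $N(a,1)$. Uniform integrability forces $a=0$.

(c) Let $(t,d)$ be distributed as $(t_i,d_i)$ for $i\in\Cc_1$. Then $d\sim\Poi(\lambda)$ with $\lambda=\nu/3$, and the profile is $(3/4,1/4)$. Put $\pi=1-e^{-\lambda}$ and $\gamma=\ex|t|/\lambda$. We have $\ex[t^2/d]=(3\pi+\lambda)/16$ and $\gamma\to1/4$. The event $\{d=1,\ t=-1/2\}$ shows that
\[
\gamma-\tfrac14=\frac{\ex(|t|-t)}\lambda\ge\tfrac14e^{-\lambda}\ge\tfrac14n^{-1/3}.
\]
By symmetry and Chebyshev's inequality, the sums of $1$, $d_i$, $|t_i|$ and $t_i^2/d_i$ over $\Gh_k$ equal $n/4$ times $\pi$, $\lambda$, $\lambda\gamma$ and $(3\pi+\lambda)/16$, up to errors $O_P(\nu\sqrt n)$. The $t_i$ do not change sign within $\Gh_k$, so $|\gamma_{\Gh_k}|=\gamma+O_P(n^{-1/2})$. Now~\eqref{eq:L2} gives
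\[
Y(\Gh_k)-|\Gh_k|=\frac n4\cdot\frac{(1/16-\gamma^2)(\lambda-\pi)}{1/4-\gamma^2}+O_P(\nu\sqrt n)\le-c\nu n^{2/3}+O_P(\nu\sqrt n).
\]
Hence $\Th_n\to-\infty$ in probability. \qed

\subsection{Proof of Theorem~\ref{thm:exact}}

Condition on the \emph{design}, by which we mean the split, $\yh$, $M$ and the random choices in Steps 1--3. The entries of $A_{S_2S_1}$ remain independent, with their original laws. Different probes read disjoint sets of entries: different tuples use different rows, and different probes of one tuple use different columns. So all the probes are independent.

Fix $e=\{a,b\}$ and $J$, and let $\pi_{ej}$ be the probability that column $j$ is active. Decomposing according to the first active column gives
\begin{equation}\label{eq:probe}
\ex\,u_e(J)=\sum_{j\in J}w_j\,(P_{aj},P_{bj}).
\end{equation}
For Bernoulli edges,
\begin{equation}\label{eq:w}
w_j=\prod_{j'\in J,\ j'\text{ before }j}(1-\pi_{ej'}).
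\end{equation}
For Poisson edges, $A_{aj}$ is binomial given $A_{aj}+A_{bj}$, with success probability $P_{aj}/(P_{aj}+P_{bj})$. So~\eqref{eq:probe} holds with~\eqref{eq:w} multiplied by $\pi_{ej}/(P_{aj}+P_{bj})$. In both cases the two coordinates receive the same weight. By independence and bilinearity of the determinant,
\begin{equation}\label{eq:xi}
\ex[\xi_{e,s,r}\mid\text{design}]=\sum_{j\in J}\sum_{j'\in J'}w_jw_{j'}\,(P_{aj}P_{bj'}-P_{aj'}P_{bj}).
\end{equation}

Every tuple contains a pair $e=\{a,b\}$ with $z_a=z_b$. For this pair, every term of~\eqref{eq:xi} vanishes by~\eqref{eq:dcsbm}. Since $\xi_{e,1,r}\in\{-1,0,1\}$ has mean zero, it is symmetric. Hence so is $\sum_r\xi_{e,1,r}$. This sum is independent of the other factors of $D_t$, so $D_t$ is symmetric.

Thus the $D_t$ are independent and symmetric given the design, which proves the claim about their signs. Given $(|D_t|)_t$, formula~\eqref{eq:pval} is the randomized probability integral transform of $\sum_tD_t$, so $\pv$ is uniform. The tail bound follows from~\eqref{eq:hoef}. \qed

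\subsection{Proof of Theorem~\ref{thm:power}}

Let $\kappa=\binom{K+1}2$. By~\eqref{eq:bal}, $\delta_e\le C\bar\delta_e$, and so $\Omega\le C\bar\Omega$. With a large enough constant, the hypothesis on $\Omega$ therefore forces $n$ to be large.

\begin{lem}\label{lem:moments}
For a fixed tuple $t$ and large $n$, averaging over Steps 2--3 and over $A_{S_2S_1}$,
\[
\ex D_t\ge M^{2\kappa}\Big(c\prod_{e\subseteq t}\delta_e^2-\frac Cn\prod_{e\subseteq t}\bar\delta_e^{\,2}\Big),\qquad
\ex D_t^2\le CM^{4\kappa}\prod_{e\subseteq t}\big(\bar\delta_e^{\,2}+\nu^{-1}\big)^2.
\]
\end{lem}

Each tuple is uniformly distributed, and $R\asymp n$. So
\[
E_1:=\ex\sum_tD_t\ge cnM^{2\kappa}\Omega,\qquad E_2:=\ex\sum_tD_t^2\le CnM^{4\kappa}\Gamma.
\]
Given the tuples, the $D_t$ are independent. Let $g(t)$ be the mean of $D_t$ for a fixed tuple $t$, minus its average over all tuples. Two independent uniform tuples $t,t'$ intersect with probability $\pi\le(K+1)^2/|S_2|$, and this is also the conditional probability given either one. Since $\ex[g(t)g(t')]=0$,
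\[
\big|\ex[g(t)g(t')\mid t\cap t'=\emptyset]\big|=\frac{|\ex[g(t)g(t')1\{t\cap t'\ne\emptyset\}]|}{1-\pi}\le\frac\pi{1-\pi}\,\ex g(t)^2\le\frac{CE_2}{nR}.
\]
The left side is the absolute covariance of two distinct terms of $\sum_tD_t$. Hence $\var(\sum_tD_t)\le CE_2$.

If $T_n^\circ\le x$, then either $\sum_tD_t\le E_1/2$ or $\sum_tD_t^2\ge E_1^2/(4x^2)$. By the inequalities of Chebyshev and Markov, this has probability at most $C(1+x^2)E_2/E_1^2$. \qed

\subsection{Proofs of Theorems~\ref{thm:select} and~\ref{thm:local}}

With probability $1-o(1)$, each community has at least a third of its nodes in each of $S_1$ and $S_2$. We work on this event. Call $\yh$ \emph{$\eps$-pure} if there is a map $\phi:[L]\to[K_0]$ such that $\phi(\yh_j)\ne z_j$ for at most $\eps n$ columns.

\begin{lem}\label{lem:spec}
Let $P$ be as in~\eqref{eq:alt}, with $\nu\ge1$ and no two rows of $B^0$ proportional. Let $A$ be Bernoulli with $|\ex A_{ij}-P_{ij}|\le\delta P_{ij}$ for $i\ne j$, where $0\le\delta\le1/2$. Put $\eps=C(1/\nu+\delta^2)$. With probability $1-o(1)$, spectral labels with $L\ge K_0$ are $\eps$-pure, and the profiles formed from $\ex A$ satisfy
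\[
\|\rho_{a*}-\rho_{b*}\|_2\ge c-C(\eps+\delta)\qquad\text{whenever }z_a\ne z_b.
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:select}]
By Theorem~\ref{thm:exact}, the value $K_0$ is rejected with probability exactly $\alpha$. Suppose that, with probability $1-o(1)$, the profiles of distinct communities are at distance at least $c$. For $K<K_0$, a constant fraction of the tuples meet $K+1$ distinct communities, so $\Omega\ge c$. Apply Theorem~\ref{thm:power} with $x^2=2\log(1/\alpha)=o(n)$. By~\eqref{eq:hoef}, $K$ is rejected with probability $1-o(1)$.

It remains to check the separation of the profiles. In case~(a), this is Lemma~\ref{lem:spec} with $\delta=0$ and $\nu_0$ large.

In case~(b), let $(z_*,\theta_*)$ have the limit law, and put
\[
\vartheta_k=\tfrac12\ex[\theta_*1\{z_*=k\}],\qquad
\lambda_k=\nu\sum_{k'}B^0_{kk'}\vartheta_{k'},\qquad
g_k(\lambda)=\frac{\ex[\theta_*e^{-\lambda\theta_*}\mid z_*=k]}{\ex[\theta_*\mid z_*=k]}.
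\]
Given the split, column $j$ is isolated with probability $\exp(-\theta_j\lambda_{z_j})+o_P(1)$, uniformly in $j$. Two such events have covariance $O(1/n)$. By Chebyshev's inequality, for $a\in\Cc_k$,
\[
\rho_{a1}\longrightarrow F_k(B^0):=\frac{\sum_{k'}B^0_{kk'}\vartheta_{k'}\,g_{k'}(\lambda_{k'})}{\sum_{k'}B^0_{kk'}\vartheta_{k'}}\qquad\text{in probability}.
\]
Each $F_k$ is real analytic on the connected open set of symmetric matrices with entries in $(0,1)$. As the off-diagonal entries tend to zero, $F_k$ tends to $g_k(\nu\vartheta_kB^0_{kk})$, a strictly decreasing function of $B^0_{kk}$ alone. So for $k\ne k'$, the function $F_k-F_{k'}$ is not identically zero, and its zero set is Lebesgue null. Outside these finitely many null sets, the limiting profiles are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
(a) With probability $1-o(1)$, each sign occurs at least $cn$ times in $\Cc_1\cap S_2$. Condition on the signs. The perturbed means satisfy~\eqref{eq:bal} with $2\nu$ in place of $\nu$ and a smaller $\tau$. Every tuple contains two nodes of the same original community, and for this pair $\bar\delta_e\le C\delta$. Hence
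\[
\bar\Omega\le C\delta^2,\qquad\Gamma\le C(\delta^2+1/\nu)^2.
\]
Take $\nu_0$ large and $\delta_0$ small. By Lemma~\ref{lem:spec}, $\delta_e\ge c$ for pairs from different original communities.

Now let $a,b\in\Cc_1$ have opposite signs. Consider the probability measure on $S_1$ proportional to $\theta_jB^0_{1z_j}$, and the set $H=\{j:\phi(\yh_j)=2\}$. Let $x$, $y$ and $w$ be the masses of $H$, $H\cap\Cc_2$ and $S_1\cap\Cc_2$. The total weights that the two profiles give to the labels in $\phi^{-1}(2)$ differ by
\[
\frac{x+\delta y}{1+\delta w}-\frac{x-\delta y}{1-\delta w}=\frac{2\delta(y-xw)}{1-\delta^2w^2}.
\]
By purity, $y-xw=w(1-w)+O(\eps)\ge c$. So $\delta_{\{a,b\}}\ge c\delta$. A constant fraction of the tuples consist of such a pair and one node from each other community. Thus $\Omega\ge c\delta^2$. By Theorem~\ref{thm:power} and~\eqref{eq:hoef}, the type~II error is at most $C/n+C/(n\nu^2\delta^4)+o(1)$.

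(b) Put $x_{ij}=\delta^2P_{ij}/(1-P_{ij})$, so that $x_{ij}\le1$ and $\sum_jx_{ij}\le2\nu\delta^2$. The likelihood ratio factors over $i\in\Cc_1$. With independent fair signs $\omega,\omega'$,
\[
\ex_0\Big(\frac{d\pr_\delta}{d\pr_0}\Big)^2=\prod_{i\in\Cc_1}\ex\prod_{j\in\Cc_2}(1+\omega\omega'x_{ij})\le\cosh(2\nu\delta^2)^n\le e^{2n\nu^2\delta^4}.
\]
This tends to one, so the total variation distance tends to zero.
\end{proof}

\section{Proofs of auxiliary lemmas}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:BE}]
We use Theorem~2.1 of~\cite{CS07} in the following form. If $\Xi$ is a function of the independent pairs, and $\Xi_i$ is a function of all pairs but the $i$th, then
\[
\dk(W+\Xi,Z)\le6.1\sum_i\ex|\zeta_i|^3+\ex|W\Xi|+\sum_i\ex|\zeta_i(\Xi-\Xi_i)|.
\]
Take $\Xi=a+\eps\|V\|^2$ and $\Xi_i=a+\eps\|V-v_i\|^2$. Since $\ex\|V\|^4\le b+3b^2$, we have $\ex|W\Xi|\le|a|+C_b|\eps|$. Also $|\Xi-\Xi_i|\le|\eps|(2\|V-v_i\|\|v_i\|+\|v_i\|^2)$. By independence and Cauchy--Schwarz, the last sum is at most
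\[
|\eps|\Big(2\sqrt b\sum_i\ex\big[|\zeta_i|\|v_i\|\big]+\sum_i\ex\big[|\zeta_i|\|v_i\|^2\big]\Big)\le|\eps|\big(2b+\sqrt b\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:expand}]
Put $a_\ell=\sum_{i\in G}X_{i\ell}^2/d_i$, $b_\ell=\sum_{i\in G}X_{i\ell}$ and $r_\ell=a_\ell/b_\ell\in[0,1]$. Expanding the square gives $Y(G)=d_G(\sum_\ell r_\ell-1)$. Use primes for the same quantities on $G'$, and write $\upsilon=d_{G\triangle G'}$. In particular, $0\le Y(G')\le L(d_G+\upsilon)$, which settles the case $G=\emptyset$.

Suppose first that $|\Delta_\ell|>p_\ell/2$ for some $\ell$. Then $d_G\le C\|V^{(k)}\|^2$. The claim follows, since $|G|\le d_G$ and $|\eta_i|\le Cd_i$.

Otherwise $\ph_{G\ell}\ge p_\ell/2$ for all $\ell$, that is, $b_\ell\ge p_\ell d_G/2$. Each of $a_\ell$, $b_\ell$ and $d_G$ changes by at most $\upsilon$ when $G$ is replaced by $G'$. Hence
\[
|r_\ell-r_\ell'|=\frac{|(a_\ell-a_\ell')-r_\ell'(b_\ell-b_\ell')|}{b_\ell}\le\frac{C\upsilon}{d_G},
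\qquad\text{and so}\qquad|Y(G')-Y(G)|\le C\upsilon.
\]
Next, $Y(G)=\sum_\ell(U_\ell-d_G\Delta_\ell^2)/\ph_{G\ell}$, and
\[
\frac{U_\ell}{\ph_{G\ell}}=\frac{U_\ell}{p_\ell}-\frac{\Delta_\ell\,\ex U_\ell}{p_\ell^2}-\frac{\Delta_\ell(U_\ell-\ex U_\ell)}{p_\ell\,\ph_{G\ell}}+\frac{\Delta_\ell^2\,\ex U_\ell}{p_\ell^2\,\ph_{G\ell}}.
\]
Since $|G|\le d_G$, the last two terms and $d_G\Delta_\ell^2/\ph_{G\ell}$ are at most $C\|V^{(k)}\|^2$ in absolute value. Since $\sum_\ell\Delta_\ell=0$, the first two terms sum over $\ell$ to
\[
\sum_\ell\frac{U_\ell}{p_\ell}-|G|\sum_\ell\frac{\Delta_\ell}{p_\ell}=|G|(L-1)+\sum_{i\in G}\eta_i.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
\emph{Second moment.} The coordinates of a probe are at most one. So~\eqref{eq:probe} and~\eqref{eq:bal} give $\sum_{j\in J}w_j\le n/(\tau\nu)$. By~\eqref{eq:xi}, the mean of $\xi_{e,s,r}$ given the design is at most $\bar\delta_e/\tau^2$ in absolute value. Given the design, the $\xi_{e,s,r}$ are independent, so
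\[
\ex\Big[\Big(\sum_r\xi_{e,s,r}\Big)^2\,\Big|\,\text{design}\Big]\le M+M^2\bar\delta_e^{\,2}/\tau^4\le CM^2\big(\bar\delta_e^{\,2}+\nu^{-1}\big).
\]
Multiply over $e$ and $s$.

\emph{First moment.} By symmetry of the slots, $\ex D_t=M^{2\kappa}\,\ex\prod_{e,s}\xi_{e,s,1}$. Condition on the labels drawn in Step~2. The product involves $4\kappa$ probes. Index them by $f$, and let $e_f$, $\ell_f$ and $J_f$ be the pair, the label and the column set of probe $f$. The sets $J_f$ are disjoint. A column with label $\ell_f$ lies in $J_f$ with probability $\varpi=1/(2\kappa M)$, and $\varpi\nu\asymp1$.

Multiplying out~\eqref{eq:xi} gives
\[
\ex\prod_{e,s}\xi_{e,s,1}=\sum_{\jb}\Pi(\jb)\,w(\jb),\qquad w(\jb)=\ex\prod_f1\{j_f\in J_f\}\,w_{j_f}.
\]
Here $\jb=(j_f)$ ranges over all choices of columns with $\yh_{j_f}=\ell_f$. The factor $\Pi(\jb)$ is the product over $(e,s)$ of $Q_e$, evaluated at the two columns chosen for $(e,s)$. Therefore
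\begin{equation}\label{eq:Pi}
|\Pi(\jb)|\le\Big(\frac\nu n\Big)^{4\kappa}\prod_e\bar\delta_e^{\,2},\qquad
\sum_{\jb}\Pi(\jb)=\prod_{e=\{a,b\}}\big(\mu_{a\ell_e}\mu_{b\ell_e'}-\mu_{a\ell_e'}\mu_{b\ell_e}\big)^2.
\end{equation}

We show that $w(\jb)$ is nearly constant. It vanishes if $\jb$ has a repeated column, which happens for at most $Cn^{4\kappa-1}$ choices. Suppose the columns are distinct. Generate the order by independent uniform times in $[0,1]$, and condition on the times $x_f$ of the columns $j_f$. The remaining columns contribute independent factors to the weights~\eqref{eq:w}, so
\[
w(\jb)=\varpi^{4\kappa}\int_{[0,1]^{4\kappa}}\prod_{j\in S_1\setminus\jb}\psi_j(x)\,dx,\qquad
\psi_j(x)=1-\varpi\sum_{f:\,\ell_f=\yh_j}x_f\,\pi_{e_fj}.
\]
Since $\pi_{ej}\le2\nu/n$, we have $1-C/n\le\psi_j\le1$. Let $w_*$ be the same expression with the product taken over all of $S_1$. It does not depend on $\jb$, and
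\[
c\varpi^{4\kappa}\le w_*\le\varpi^{4\kappa},\qquad|w(\jb)-w_*|\le C\varpi^{4\kappa}/n.
\]
Together with~\eqref{eq:Pi}, this gives
\[
\ex\prod_{e,s}\xi_{e,s,1}\ge c\varpi^{4\kappa}\prod_{e=\{a,b\}}\big(\mu_{a\ell_e}\mu_{b\ell_e'}-\mu_{a\ell_e'}\mu_{b\ell_e}\big)^2-\frac Cn\prod_e\bar\delta_e^{\,2}.
\]

Finally, average over the labels, which are independent across pairs. We have $\sum_\ell\mu_{a\ell}\ge\tau\nu/3$. Also $\sum_{\ell'}(\rho_{a\ell}\rho_{b\ell'}-\rho_{a\ell'}\rho_{b\ell})=\rho_{a\ell}-\rho_{b\ell}$, so Cauchy--Schwarz gives
\[
\sum_{\ell\ne\ell'}(\rho_{a\ell}\rho_{b\ell'}-\rho_{a\ell'}\rho_{b\ell})^2\ge\delta_e^2/L.
\]
Each of the $\kappa$ squares thus has average at least $c\nu^4\delta_e^2$. The claim follows from $\varpi\nu\asymp1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spec}]
We use~\cite[Theorem~2.1 and Remark~2.2]{LLV17}. Consider a graph on $N$ nodes with independent edges, and let $d$ be $N$ times the largest edge probability. Delete the edges at all nodes of degree above some $d'\ge2d$. Then, with probability $1-o(1)$, the resulting adjacency matrix is within $C\sqrt{d'}$ of the original mean matrix in operator norm. Here $d\le2\nu$ and $d'\asymp\nu$. The clustering step below is the standard argument, as in~\cite{LR15}.

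Let $A'$ be the trimmed matrix and $\widehat P$ its rank-$L$ approximation. Let $P^*$ be the matrix~\eqref{eq:alt} on $S_1\times S_1$, with its diagonal included. It has rank at most $K_0\le L$, so
\[
\|\widehat P-P^*\|_F\le2\sqrt{2L}\,\|A'-P^*\|_{\mathrm{op}}\le C(\sqrt\nu+\delta\nu).
\]
The rows of $P^*$ have norm at least $c\nu/\sqrt n$. Hence the normalized rows $\widehat x_j$ of $\widehat P$ and $x_j$ of $P^*$ satisfy $\sum_j\|\widehat x_j-x_j\|^2\le Cn(1/\nu+\delta^2)$.

The vector $x_j$ depends only on $z_j$. Its $K_0$ values are at mutual distance at least $c$, because no two rows of $B^0$ are proportional. These values are feasible centers for $L$-means. So the fitted centers $\widehat c_\ell$ satisfy $\sum_j\|\widehat c_{\yh_j}-x_j\|^2\le Cn(1/\nu+\delta^2)$. Let $\phi(\ell)$ be the community whose value is nearest to $\widehat c_\ell$. Each $j$ with $\phi(\yh_j)\ne z_j$ contributes at least $c^2/4$ to this sum. This proves $\eps$-purity.

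Put $\vartheta_k=n^{-1}\sum_{j\in S_1\cap\Cc_k}\theta_j\in[c,1]$. By purity,
\[
\sum_{\ell:\,\phi(\ell)=k}\rho_{a\ell}=\frac{B^0_{z_ak}\vartheta_k}{\sum_{k'}B^0_{z_ak'}\vartheta_{k'}}+O(\eps+\delta).
\]
As vectors indexed by $k$, the leading terms for distinct communities are at distance at least $c$, again because the rows of $B^0$ are not proportional. Merging coordinates increases Euclidean distances by a factor of at most $\sqrt L$, which gives the last claim.
\end{proof}

\end{document}
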